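# Which short memory filters preserve the invariance principle?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peligrad and Utev proved that a linear process with summable coefficients inherits the weak invariance principle from its stationary innovations, provided that the expected maximum of their partial sums has the order of the normalization. We determine what happens when this hypothesis is weakened or dropped. For each prescribed growth of the expected maximum, a covering condition on the moduli of the coefficients is necessary and sufficient for the principle to be inherited under all choices of signs. For a Brownian limit and arbitrary integrable innovations, $a_j=O(|j|^{-5/4-\varepsilon})$ is sufficient, whereas $a_j=\pm j^{-5/4}$ is not, even if the innovations are bounded. When the variances of the partial sums grow at most linearly, the exact rate for the tails of the coefficients is $1/\log n$.

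## 1. Motivation: short memory without a maximal inequality

Let $\xi=(\xi_k)_{k\in\mathbb Z}$ be a strictly stationary sequence with $\mathbb E|\xi_0|<\infty$. A *filter* is an absolutely summable real sequence $a=(a_j)_{j\in\mathbb Z}$. It defines the linear process

$$X_k=(a*\xi)_k=\sum_{j\in\mathbb Z}a_j\xi_{k-j},\qquad\text{and we put}\quad A=\sum_{j\in\mathbb Z}a_j.\tag{1}$$

For any sequence $x$, write $S_n(x)=x_1+\dots+x_n$ and $M_n(x)=\max_{k\le n}|S_k(x)|$. Given positive constants $b_n\to\infty$, we say that $\xi$ satisfies the invariance principle if

$$b_n^{-1}S_{[nt]}(\xi)\Longrightarrow Z(t)\quad\text{in }D[0,1],\text{ where $Z$ has continuous paths.}\tag{2}$$

The question is whether $X$ then satisfies (2) with limit $AZ$.

Most answers assume a particular dependence structure. Hannan [3] and Phillips and Solo [6] treat martingale differences, and Dedecker, Merlevède and Peligrad [1] work under projective conditions. Peligrad and Utev [5, Theorem 5] dispensed with such structure. For a Brownian limit, possibly with random variance, they showed that every filter preserves (2) as soon as

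$$\mathbb E M_n(\xi)=O(b_n).\tag{3}$$

Tyran-Kamińska [9] extended their approach to innovations with infinite variance, keeping a bound of this kind for the truncated variables. These results do not say whether (3) can be removed, or what should replace it. The counterexample in [5, Proposition 10] does not bear on this point, since its coefficients are not summable.

We answer both questions. For a nonempty set $E\subset\mathbb Z$, let
$$\mu(E)=\sum_{j\in E}|a_j|,\qquad \ell(E)=\sup E-\inf E+1,$$
and put $b_\infty=\infty$. We replace (3) by $\mathbb EM_n(\xi)=o(c_n)$, where $c_n>0$ is prescribed. If $b_n=o(n)$, the choice $c_n=n$ imposes no restriction at all. The relevant property of the filter is the following.

**Condition (C).** *There is a constant $K$ such that, for every $n\ge1$, $\mathbb Z$ is the union of at most $K$ sets $E$ satisfying*

$$\mu(E)\,\min\{b_{\ell(E)},\,c_n\}\le K b_n.\tag{4}$$

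The two terms in the minimum reflect two ways of controlling the coefficients in $E$. One can apply (2) on a window of length $\ell(E)$, which may be much longer than $n$, or one can take expectations.

Our main result, Theorem 4, states that (C) is sufficient, and that it is necessary if the conclusion is to hold for all choices of the signs of the $a_j$. It contains the theorem of Peligrad and Utev. For a Brownian limit, it shows that (3) can be deleted when $\sum_{|j|>n}|a_j|=O(n^{-\beta})$ with $\beta>1/4$, and that $1/4$ is sharp. We also show that the rate in (3) cannot be relaxed if all filters are allowed. The failures are not exotic: they occur for $a_j=1/((j+2)\log^2(j+2))$, $j\ge0$, with bounded innovations, and for suitable nonnegative filters with white noise innovations.

Throughout, $T(n)=\sum_{|j|>n}|a_j|$, $\xi^{[j]}$ is the shifted sequence $(\xi_{k-j})_k$, and $W$ is a standard Brownian motion. The word *mixing* has its ergodic-theoretic meaning. Recall that factors and countable independent products of mixing sequences are mixing. For the counterexamples only, we assume that for some $D\ge1$

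$$b_n\le b_{n+1}\le Db_n,\qquad b_n\le Dc_n,\qquad c_n\text{ is nondecreasing},\qquad c_n/n\text{ is nonincreasing}.\tag{5}$$

## 2. The general devices

We need one tool for transferring the invariance principle and two for destroying it. The first extends the approximation in [5, Lemma 1 and Proposition 4], from which we take the treatment of finitely many coefficients. Put
$$\Delta_n(E)=\sum_{j\in E}|a_j|\,M_n(\xi^{[j]}-\xi),\qquad\text{so that}\qquad M_n(a*\xi-A\xi)\le\Delta_n(\mathbb Z).$$

**Lemma 1.** *Let $\xi$ satisfy (2), and let $E_n$ be finite sets with $\mu(E_n)b_{\ell(E_n)}\le Kb_n$. Then $\Delta_n(E_n)/b_n\to0$ in probability.*

*Proof of Lemma 1.* Let $\omega(N,n)=\max_{0\le i<N}M_n(\xi^{[-i]})$. If $\ell(E)\le N$, stationarity shows that $\max_{j\in E}M_n(\xi^{[j]})$ is stochastically dominated by $\omega(N,n)$. For a fixed integer $L$ we have $\omega(Ln,n)\le2\sum_{l=0}^LM_n(\xi^{[-ln]})$, so $\omega(Ln,n)/b_n$ is tight.

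For $n\le N$, the variable $\omega(N,n)/b_N$ is at most the sum of two variables, each distributed as the modulus of continuity at $n/N$ of $b_N^{-1}S_{[Nt]}(\xi)$. Since $Z$ is continuous, for each $\varepsilon>0$ there is an $L$ such that
$$P(\omega(N,n)>\varepsilon b_N)\le\varepsilon\qquad\text{whenever }N>Ln.$$
Continuity of $Z$ also gives $\max_{1\le k\le n}|\xi_k|/b_n\to0$ in probability. As $M_n(\xi^{[j]}-\xi)\le2|j|\max_{|k|\le n+|j|}|\xi_k|$, it follows that $\Delta_n([-J,J])/b_n\to0$ in probability for every $J$. Now
$$\Delta_n(E_n)\le\Delta_n([-J,J])+T(J)M_n(\xi)+\min\{T(J),\mu(E_n)\}\max_{j\in E_n}M_n(\xi^{[j]}).$$
If $\ell(E_n)>Ln$, the last term exceeds $K\varepsilon b_n$ with probability at most $\varepsilon$. Otherwise it is stochastically dominated by $T(J)\omega(Ln,n)$. Let $n\to\infty$, then $J\to\infty$, and finally $\varepsilon\to0$. □

Next we build a random sequence that is small on a typical window of any length, but has a large weighted sum. Fix an integer $m\ge1$. Mark the integers independently with probability $1/(mN)$, and call
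$$\chi_k=\min\{1,\ (2-\operatorname{dist}(k,\text{marks})/N)^+\}$$
a *cutoff at scale $N$*. It is stationary, finitely dependent and $1/N$-Lipschitz, and its law is invariant under reflection. A given block of $N$ consecutive integers contains a mark with probability at least $1-e^{-1/m}\ge1/(2m)$, and in that case $\chi=1$ on the block. On an interval of diameter $N'$, the probability that $\chi$ does not vanish identically is at most $(N'+4N)/(mN)$.

For a finite measure $\nu$ on $\mathbb Z$, let $r_\nu(N)$ be the mass that remains after deleting the $2m$ heaviest of the cells $(lN,(l+1)N]$, $l\in\mathbb Z$.

**Lemma 2.** *Let $(b_n)$ be nondecreasing, and let $x>0$ and $1\le N_0\le\dots\le N_m$ satisfy $r_\nu(N_{i-1})b_{N_i}\ge x$ for $1\le i\le m$. Then there is a stationary, finitely dependent sequence $\phi$ such that*

(i) $0\le\phi_k\le b_{N_m}$ *and* $|\phi_k-\phi_{k-1}|\le2b_{N_m}/N_0$;

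(ii) $P(\max_{0\le k\le N}\phi_k>b_N)\le30/m$ *for every* $N\ge1$;

(iii) $P\big(\sum_j\nu(j)\phi_{-j}\ge x/(8m^2)\big)\ge1/17$.

*Proof of Lemma 2.* Take independent cutoffs $\chi^i$ at scale $N_i$ and $\tilde\chi^i$ at scale $N_{i-1}$, and set
$$\phi_k=\max_{1\le i\le m}b_{N_i}\chi^i_k\tilde\chi^i_k.$$
Property (i) is immediate.

For (ii), the terms with $N_i\le N$ never exceed $b_N$. A term with $N_{i-1}\ge N$ vanishes on $[0,N]$ except with probability $(5/m)^2$. At most one index satisfies $N_{i-1}<N<N_i$, and its term vanishes on $[0,N]$ except with probability $5/m$. The total is at most $30/m$.

To prove (iii), we may replace $\phi_{-j}$ by $\phi_j$. Fix $i$, and let $r=r_\nu(N_{i-1})$. There is a measure $\nu'\le\nu$ of total mass $r$ that gives mass at most $r/(2m)$ to each cell of length $N_{i-1}$. Indeed, reduce to $r/(2m)$ every cell mass above that value. Either at least $2m$ cells are reduced, or only deleted cells are reduced. In both cases mass at least $r$ remains, and we can rescale.

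Let $G$ be the union of the cells of length $N_i$ containing a mark of $\chi^i$. Let $\tilde G$ be the union of the cells of length $N_{i-1}$ containing a mark of $\tilde\chi^i$. Cells are selected independently, with probabilities $p$ and $q$ respectively, both at least $1/(2m)$. For $Y=\nu'(G\cap\tilde G)$ we obtain
$$\mathbb EY=pqr,\qquad \mathbb EY^2\le p\,\mathbb E\nu'(\tilde G)^2\le p\Big(q^2r^2+\frac{qr^2}{2m}\Big)\le2pq^2r^2.$$
By the Paley–Zygmund inequality, $P(Y\ge r/(8m^2))\ge p/8\ge1/(16m)$. Since $\phi\ge b_{N_i}$ on $G\cap\tilde G$, this event implies $\sum_j\nu(j)\phi_j\ge x/(8m^2)$. The $m$ events so obtained are independent. Hence at least one occurs with probability at least $1-e^{-1/16}\ge1/17$. □

A *perturbation of order $s$* is a sequence $\zeta_k=g_k-g_{k-1}$, where $g$ is bounded, stationary and mixing, $-g$ has the same law as $g$, and

$$P(M_N(\zeta)>2^{-s}b_N)\le2^{-s}\qquad\text{for all }N\ge1.\tag{6}$$

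Lemma 2 produces perturbations as follows. Assume (5), and put $m=30\cdot2^s$ and $\rho=2^{-s}/(7D)$. Suppose that, for some $n$, the scales in the lemma satisfy $N_0\ge n$ and $b_{N_m}\le Dc_n$. Let $0\le\theta\le\pi/n$ and $0\le\delta\le1/n$. Independently of $\phi$, take $\Theta_0$ uniform on $\mathbb R/2\pi\mathbb Z$ and independent variables $V_k$ uniform on $[-1,1]$. Define

$$\Theta_k-\Theta_{k-1}=\theta+\delta V_k,\qquad g_k=\rho\,\phi_k\cos\Theta_k,\qquad \zeta_k=g_k-g_{k-1}.\tag{7}$$

By Lemma 2(i), $|\zeta_k|\le2^{-s}c_n/n$ and $2|g_k|\le2^{-s}c_n$. Therefore

$$M_N(\zeta)\le2^{-s}c_n\min\{1,N/n\}\le2^{-s}c_N\qquad\text{for all }N.\tag{8}$$

Lemma 2(ii) gives (6), and adding $\pi$ to $\Theta_0$ changes the sign of $g$. If $\delta>0$, the stationary walk $\Theta$ is mixing, because its transition operator multiplies each nonconstant character by a number of modulus less than one. Thus (7) defines a perturbation of order $s$ whenever $\delta>0$. For any filter $u$, the sum $S_n(u*\zeta)=\sum_ju_j(g_{n-j}-g_{-j})$ is continuous in $\delta$, so we may compute with $\delta=0$.

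The last lemma superposes perturbations. Spoiling a limit theorem by adding coboundaries is a familiar method, see [2, 10], and the use of random signs goes back to Stein [8].

**Lemma 3.** *For $s\ge1$, let $\zeta^{(s)}$ be independent perturbations of order $s$ with $\sum_s\mathbb E|\zeta_0^{(s)}|<\infty$. Then $\zeta=\sum_s\zeta^{(s)}$ is centered, stationary and mixing, and $M_n(\zeta)/b_n\to0$ in probability.*

*Let $\xi=\xi^0+\zeta$, where $\xi^0$ is stationary, integrable and independent of the $\zeta^{(s)}$. Let $F_n$ stand for either $|S_n|$ or $M_n$, and suppose that filters $u^{(s)}$ and integers $n_s$ satisfy*

$$\liminf_{s\to\infty}P\big(F_{n_s}(u^{(s)}*\zeta^{(s)})>s\,b_{n_s}\big)>0.\tag{9}$$

(i) *If all the $u^{(s)}$ equal $u$, then $F_n(u*\xi)/b_n$ is not tight.*

(ii) *If $\sum_s\|u^{(s)}\|_1<\infty$, the same holds for $u=\sum_s\sigma_su^{(s)}$, for some signs $\sigma_s=\pm1$.*

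*Proof of Lemma 3.* For fixed $s_0$, the sum $\sum_{s\le s_0}M_n(\zeta^{(s)})$ is bounded uniformly in $n$. By (6), the rest of the series exceeds $2^{-s_0}b_n$ with probability at most $2^{-s_0}$. This proves the convergence to zero. The other properties of $\zeta$ are clear.

Let $F$ be a seminorm, and suppose that $(Y,Y')$ and $(-Y,Y')$ have the same law. Since $2F(Y)\le F(Y'+Y)+F(Y'-Y)$, we have

$$P(F(Y+Y')>y)\ge\tfrac12P(F(Y)>y).\tag{10}$$

Taking $Y=u^{(s)}*\zeta^{(s)}$ shows that (9) remains true with $\xi$ in place of $\zeta^{(s)}$. This gives (i).

For (ii), choose the signs independently and uniformly, and let $p_s(\sigma)$ be the conditional probability that $F_{n_s}(u*\xi)>sb_{n_s}$. Applying (10) with $Y=\sigma_su^{(s)}*\xi$ gives $\liminf_s\mathbb Ep_s(\sigma)>0$. By the reverse Fatou lemma, $\limsup_sp_s(\sigma)>0$ for some $\sigma$. □

## 3. Linear processes and examples

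### Arbitrary stationary innovations

Let $\mathcal S$ be the class of stationary integrable sequences satisfying (2) and $\mathbb EM_n(\xi)=o(c_n)$.

**Theorem 4.** *Let $a$ be a filter.*

(a) *If (C) holds and $\xi\in\mathcal S$, then $M_n(a*\xi-A\xi)/b_n\to0$ in probability. In particular, $b_n^{-1}S_{[nt]}(a*\xi)\Longrightarrow AZ(t)$.*

(b) *Assume (5), and suppose that (C) fails. Then there is a bounded, centered, stationary mixing sequence $\zeta$ with the following property. For every $\xi^0\in\mathcal S$, taken independent of $\zeta$, the sequence $\xi=\xi^0+\zeta$ belongs to $\mathcal S$ and has the same limit $Z$ as $\xi^0$, but $S_n(a'*\xi)/b_n$ is not tight for some filter with $a'_j=\pm a_j$.*

*Consequently, if (5) holds and $\mathcal S$ is nonempty, (C) is necessary and sufficient for all the filters $(\pm a_j)$ to preserve the invariance principle on $\mathcal S$.*

*Proof.* (a) For each $n$, take the covering provided by (C). Lemma 1 applies to the finite sets with $\mu(E)b_{\ell(E)}\le Kb_n$. Every other set satisfies $\mu(E)c_n\le Kb_n$, and so
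$$\mathbb E\Delta_n(E)\le2\mu(E)\,\mathbb EM_n(\xi)=o(b_n).$$
There are at most $K$ sets. Hence $\Delta_n(\mathbb Z)/b_n\to0$ in probability.

(b) We construct integers $-1=J_0<J_1<\cdots$, perturbations $\zeta^{(s)}$, and filters $u^{(s)}$ that equal $\pm a_j$ for $J_{s-1}<|j|\le J_s$ and vanish elsewhere.

Suppose that $J_{s-1}$ is known. Let $\nu$ be the restriction of $\mu$ to $\{|j|>J_{s-1}\}$. Condition (C) fails for $\nu$, because a fixed finite set satisfies (4) for all $n$ once $K$ is large. Take $m$ and $\rho$ as in (7), and fix $K\ge1$ with $\rho K/(32m^2)>s$.

*Choice of the scales.* Write $r=r_\nu$, and let $U(N)$ be the union of the $2m$ deleted cells of length $N$. Given $n$, put $N_0=n$ and proceed as follows for $i=1,\dots,m$. If $r(N_{i-1})c_n\le Kb_n$, stop. Otherwise let $N_i$ be the least $N\ge N_{i-1}$ such that $r(N_{i-1})b_N\ge Kb_n$. If $N_i>N_{i-1}$, minimality and (5) give

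$$r(N_{i-1})\,b_{N_i}\le DKb_n,\tag{11}$$

and hence $b_{N_i}\le Dc_n$. Since $b_{N_0}\le Dc_n$ as well, this last bound holds for all the scales.

Suppose that the procedure stops, the last scale being $N_l$ with $l<m$. Then $\mathbb Z$ is covered by

- the cells of $U(N_0)$;
- the sets $C\setminus U(N_{i-1})$, where $1\le i\le l$, $N_i>N_{i-1}$, and $C$ is a cell of $U(N_i)$;
- the complement of $U(N_l)$.

These are at most $2m^2+1$ sets. By (11) and the stopping rule, each nonempty one satisfies (4) for $\nu$, with constant $\max\{\nu(\mathbb Z),DK\}$. Since (C) fails, there is an $n$ for which the procedure does not stop. Fix this $n=n_s$, and apply Lemma 2 with $x=Kb_n$.

*Choice of the signs.* Define $\zeta$ by (7) with $\theta=\pi/n$ and, for the moment, $\delta=0$. Then $\Theta_{n-j}=\Theta_{-j}+\pi$, so for every filter $u$
$$S_n(u*\zeta)=-\rho\operatorname{Re}\big(e^{\mathrm i\Theta_0}Q(u)\big),\qquad Q(u)=\sum_ju_j(\phi_{n-j}+\phi_{-j})e^{-\mathrm ij\theta}.$$
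Let $u'_j=\nu(j)\operatorname{sgn}\cos j\theta$ and $u''_j=\nu(j)\operatorname{sgn}\sin j\theta$, with $\operatorname{sgn}0=1$. Since $\phi\ge0$ and $|\cos|+|\sin|\ge1$,
$$|Q(u')|+|Q(u'')|\ge\operatorname{Re}Q(u')-\operatorname{Im}Q(u'')\ge\sum_j\nu(j)\phi_{-j}.$$
By Lemma 2(iii), one of these two filters, say $u$, satisfies $P(|Q(u)|\ge x/(16m^2))\ge1/34$. The angle $\Theta_0$ is uniform and independent of $Q(u)$, and $P(|\cos\Theta_0|\ge1/2)=2/3$. The choice of $K$ therefore gives
$$P(|S_n(u*\zeta)|>sb_n)\ge1/51.$$
This probability stays above $1/60$ if we take $\delta>0$ small and restrict $u$ to $|j|\le J_s$, with $J_s$ large. This defines $\zeta^{(s)}$ and $u^{(s)}$.

*Superposition.* Take the $\zeta^{(s)}$ independent, and let $\zeta$ now denote their sum. By (8), $|\zeta_k|\le c_1$. Moreover $M_N(\zeta^{(s)})\le2^{-s}c_N$, each $M_N(\zeta^{(s)})$ is bounded uniformly in $N$, and $c_N\to\infty$. Hence $\mathbb EM_N(\zeta)=o(c_N)$. Lemma 3 now shows that $\xi^0+\zeta$ belongs to $\mathcal S$ with the same limit as $\xi^0$, and its part (ii) supplies $a'=\sum_s\sigma_su^{(s)}$. □

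To recover [5, Theorem 5], put $c_n=b_n/(T(n-1)+1/n)$. Then (3) implies $\mathbb EM_n(\xi)=o(c_n)$, and every filter satisfies (C), with the three sets

$$(-n,0],\qquad[0,n),\qquad\{|j|\ge n\}.\tag{12}$$

At the other extreme, let $c_n=n$ and $b_n=o(n)$. Under (2), $M_n(\xi)/n$ tends to zero in probability. It is also uniformly integrable, being at most $n^{-1}\sum_{k=1}^n|\xi_k|$. So $\mathcal S$ contains every stationary integrable sequence satisfying (2). Taking for $\xi^0$ a sequence of independent symmetric signs, we obtain the following.

**Corollary 5** (no maximal inequality). *Let $b_n=\sqrt n$. The following are equivalent.*

(i) *Every filter $a'$ with $|a'_j|\le|a_j|$ preserves the invariance principle for all stationary integrable innovations.*

(ii) *Every filter $(\pm a_j)$ preserves it for all bounded mixing innovations with limit $W$.*

(iii) *There is a $K$ such that, for every $n$, $\mathbb Z$ is the union of at most $K$ sets with $\mu(E)\min\{\sqrt{\ell(E)},n\}\le K\sqrt n$.*

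### Rates of decay

Condition (C) is easy to decide for power laws.

**Corollary 6.** *Let $b_n=n^{H+o(1)}$ and $c_n=n^{\gamma+o(1)}$, with $0<H<\gamma\le1$, and put*
$$\beta_*=H(1-H/\gamma).$$
*Condition (C) holds if $T(n)=O(n^{-\beta})$ for some $\beta>\beta_*$. It fails if $|a_j|\ge j^{-1-\beta_*-o(1)}$ as $j\to+\infty$.*

*Proof.* Define $x_0=1$ and $x_{i+1}=1+\beta_*x_i/H$. This sequence increases strictly to $\gamma/H$, so $\beta_*x_i$ increases strictly to $\gamma-H$. Only large $n$ matter in (C).

Let $\beta>\beta_*$, and choose $I$ with $\beta x_I>\gamma-H$. For $i<I$, the set $E=\{n^{x_i}\le|j|<n^{x_{i+1}}\}$ satisfies
$$\mu(E)b_{\ell(E)}\le n^{-\beta x_i+Hx_{i+1}+o(1)}=n^{H-(\beta-\beta_*)x_i+o(1)}=o(b_n).$$
The set $E=\{|j|\ge n^{x_I}\}$ satisfies $\mu(E)c_n=o(b_n)$. Together with the first two sets in (12), these sets prove (C).

Now assume the lower bound on $|a_j|$, and suppose that (C) holds. For each $n$, list $K$ covering sets, with repetitions if necessary, so that their lengths satisfy $\ell_1\le\dots\le\ell_K$. Put $\ell_0=n$. We show by induction that $\ell_i\le n^{x_i+o(1)}$.

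Assume this for some $i<K$, and let $R=2K\max\{n,\ell_i\}$. The first $i$ sets cover at most half of $(R,2R]$. Hence one of the remaining sets $E$ has
$$\mu(E)\ge R^{-\beta_*-o(1)}\ge n^{-\beta_*x_i-o(1)}.$$
Since $\beta_*x_i<\gamma-H$, we have $\mu(E)c_n>Kb_n$ for large $n$. Then (4) forces $b_{\ell(E)}\le n^{H+\beta_*x_i+o(1)}$, which gives $\ell_{i+1}\le\ell(E)\le n^{x_{i+1}+o(1)}$. Thus all the covering sets are finite for large $n$, a contradiction. □

In the setting of [5], $Z=\eta W$ with $\eta$ independent of $W$. Unless $\eta=0$ a.s., convergence of types gives $b_{[nt]}/b_n\to\sqrt t$, so that $b_n=n^{1/2+o(1)}$. Taking $c_n=n$, we conclude that *hypothesis (3) can be deleted from the theorem of Peligrad and Utev whenever*
$$\sum_{|j|>n}|a_j|=O(n^{-\beta})\quad\text{for some }\beta>\tfrac14.$$
On the other hand, some filter $(\pm j^{-5/4})_{j\ge1}$ turns a bounded mixing sequence satisfying Donsker's theorem into one for which $S_n/\sqrt n$ is not even tight. For a fractional Brownian limit of index $H$, the critical exponent is $H(1-H)$.

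If all filters are allowed, the rate in (3) is best possible.

**Corollary 7.** *Let $b_n=\sqrt n$, and let $c_n$ satisfy (5) and $c_n/\sqrt n\to\infty$. There are a filter $a$ and a bounded mixing sequence $\xi$, satisfying (2) with $Z=W$ and $\mathbb EM_n(\xi)=o(c_n)$, such that $S_n(a*\xi)/\sqrt n$ is not tight.*

*Proof.* By Theorem 4(b), it suffices to find a filter violating (C). Choose $n_s$ with $c_{n_s}\ge8^s\sqrt{n_s}$. Spread mass $2^{-s}$ evenly over $[1,2s\,64^sn_s]$, and sum over $s$.

Suppose that (C) holds, and take $n=n_s$ with $s\ge K$. The covering sets with $\ell(E)<64^sn_s$ cover at most half of this interval. By (4), each of the others has mass at most $K8^{-s}$. Hence $2^{-s-1}\le K^28^{-s}$, which is false for large $s$. □

### Monotone coefficients

For one particular choice of signs, cancellation may help. The next result locates the threshold for regularly varying monotone filters.

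**Proposition 8.** *Let $b_n=\sqrt n$, and let $a$ be a filter that vanishes for $j<0$ and is nonincreasing for $j\ge0$.*

(i) *If $a_j=O(j^{-1-\beta})$ for some $\beta>0$, then $a$ preserves the invariance principle for all stationary integrable innovations.*

(ii) *If $a_j$ is regularly varying with index $-1$, there is a bounded mixing sequence $\xi$, satisfying (2) with $Z=W$, such that $S_n(a*\xi)/\sqrt n$ is not tight.*

*Proof.* (i) Both $\Delta_n([0,n])$, by Lemma 1, and $T(n)M_n(\xi)$ are $o_P(\sqrt n)$. It remains to show the same for the partial sums generated by the coefficients with $j>n$.

Let $N_i=[n^{1+i\beta}]$, and choose $I$ with $\beta(1+I\beta)\ge1$. For $1\le k\le n$, Abel's inequality gives
$$\Big|\sum_{N_i<j\le N_{i+1}}a_j\xi_{k-j}\Big|\le2a_{N_i}M_{N_{i+1}}(\xi^{[N_{i+1}]}).$$
This range of $j$ therefore contributes to $M_n$ at most
$$O_P\big(nN_i^{-1-\beta}N_{i+1}^{1/2}\big)=O_P\big(n^{1/2-(i+1)\beta/2}\big).$$
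The range $j>N_I$ contributes a term with expectation at most $nT(N_I)\mathbb E|\xi_0|=O(1)$.

(ii) Take $c_n=n$, fix $s$, and let $m$ and $\rho$ be as in (7). For large $n$, put $\nu(j)=a_j-a_{j+n}$ for $j\ge0$, and $\nu(j)=0$ for $j<0$. If $R\ge n$, then $\nu((R,4R])\ge n(a_{2R}-a_{4R})$. One of the intervals $(4^kN,4^{k+1}N]$, $0\le k\le2m$, contains no deleted cell of length $N$. By regular variation, $r_\nu(N)\ge nN^{-1-o(1)}$ for $N\ge n$.

Set $N_i=[n^{1+3^{i-m}}]$ for $0\le i\le m$. Then $N_0\ge n$ and $b_{N_m}=c_n$. With $y=3^{i-1-m}$, we have
$$r_\nu(N_{i-1})\sqrt{N_i}\ge n^{1/2+y/2-o(1)}.$$
So, for any $K$, Lemma 2 applies with $x=K\sqrt n$ once $n$ is large. In (7), take $\theta=\delta=0$. Then
$$S_n(a*\zeta)=\rho\cos\Theta_0\Big(\sum_{j=0}^{n-1}a_j\phi_{n-j}-\sum_{j\ge0}\nu(j)\phi_{-j}\Big).$$
The first sum is at most $\|a\|_1\sqrt n$, except with probability $2^{-s}$. The second is at least $K\sqrt n/(8m^2)$ with probability at least $1/17$. For $s\ge6$ and $K$ large, it follows that
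$$P(|S_n(a*\zeta)|>s\sqrt n)\ge\tfrac23\big(\tfrac1{17}-\tfrac1{64}\big)>\tfrac1{40}.$$
This persists for small $\delta>0$. Apply Lemma 3(i), with $\xi^0$ a sequence of independent symmetric signs. The resulting innovations are bounded by (8). □

### Discussion

*Applications*

Corollaries 5 and 6 can be combined with any proof of the invariance principle, whether or not it provides a moment bound. For example, let $\xi_k=d_k+g_k-g_{k-1}$ be integrable, where $(d,g)$ is stationary, $d$ is a square integrable martingale difference sequence, and $\max_{0\le k\le n}|g_k|/\sqrt n\to0$ in probability. Every filter with $T(n)=O(n^{-\beta})$, $\beta>1/4$, then preserves the invariance principle, although $g$ may have no moments.

*Remarks*

(a) In Theorem 4(b), the positive or the negative part of $a'$ also destroys tightness. So there is always a counterexample with $a'_j\in\{0,|a_j|\}$.

(b) Theorem 4 gives the exact condition on the moduli $|a_j|$. It does not characterize the individual signed filters that preserve the invariance principle. Proposition 8(i) shows that such a filter may violate (C), and we do not obtain a general criterion of that kind.

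### Innovations with finite variance

We finish with the classical situation $\mathbb ES_n(\xi)^2=O(n)$. Here a logarithmic rate suffices, and it is needed even for white noise. The logarithmic kernel below is adapted from the Hilbert matrix construction of Menshov's divergent orthogonal series; see [4].

**Proposition 9.** *Let $b_n=\sqrt n$, and let $(\tau_n)_{n\ge1}$ be positive and nonincreasing.*

(i) *If $\tau_n=O(1/\log n)$, every filter with $T(n)\le\tau_n$ preserves the invariance principle for all stationary innovations with $\mathbb ES_n(\xi)^2=O(n)$.*

(ii) *Otherwise there are a nonnegative filter with $T(n)\le\tau_n$, vanishing for $j\le0$, and a centered, orthonormal, stationary mixing sequence $\xi$ satisfying (2) with $Z=W$, such that $M_n(a*\xi)/\sqrt n$ is not tight. The central limit theorem still holds for $a*\xi$.*

*Proof.* (i) Put $c_n=\sqrt n\log(2n)$. For a stationary sequence, the Rademacher–Menshov inequality (see [7]) states that $\mathbb ES_n^2=O(n)$ implies $\mathbb EM_n^2=O(c_n^2)$. Also $M_n/c_n\to0$ in probability by (2). Hence $\mathbb EM_n=o(c_n)$. The sets (12) verify (C), and Theorem 4(a) applies.

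(ii) Fix $s$, and put $m=7\cdot2^s$ and $\rho=2^{-s}/9$. Let $R$ be a large integer, $n=[R^{1/4}]$ and $L=n^3$. Take a cutoff $\chi$ at scale $L$. Independently, take i.i.d. variables $\epsilon_l$ equal to $1$ and to $-1$ with probability $1/(2n)$ each, and to $0$ otherwise. Define
$$\psi_k=\sum_{|k|<l\le n}\frac1l,\qquad g_k=\rho\sqrt n\sum_l\psi_{k-l}\chi_l\epsilon_l,\qquad\zeta^{(s)}_k=g_k-g_{k-1}.$$
The sequence $g$ is bounded, stationary, symmetric and finitely dependent.

We first check (6). If $N\le L$, then $g$ vanishes on $[0,N]$ except with probability $7/m=2^{-s}$. If $N>L$, note that $|g_0|$ is at most $\sqrt n(1+\log n)$ times a binomial variable of mean less than $2$. Hence $\mathbb Eg_0^4=O(n^2\log^4n)$, and a union bound gives
$$P(M_N(\zeta^{(s)})>2^{-s}\sqrt N)\le C_s\,\frac{n^2\log^4n}{N}\le C_s\,\frac{\log^4n}{n}.$$
So $\zeta^{(s)}$ is a perturbation of order $s$ when $R$ is large.

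The variables $\sqrt n\chi_l\epsilon_l$ are orthogonal, with variance at most $1$. Normalize spectral densities so that an orthonormal sequence has density $1$. Then $\zeta^{(s)}$ has density
$$f_s(\lambda)=4\rho^2\,\mathbb E\chi_0^2\,\Big(\sum_{k=1}^n\frac{\sin((k-\frac12)\lambda)}k\Big)^2.$$
For $0<\lambda\le\pi$, the terms with $k\le1/\lambda$ contribute at most $1$ to the modulus of the inner sum. By Abel's inequality, the others contribute at most $\pi$. Hence $f_s\le4^{-s}$, and $f_s(0)=0$.

Next consider the event that $(0,L]$ contains a mark of $\chi$, and that exactly one $\epsilon_l$ with $l\in(-n,3n]$ is nonzero, its index lying in $(n,2n]$. Its probability is at least
$$\frac1{2m}\Big(1-\frac1n\Big)^{4n}\ge\frac1{512m}.$$
On this event $g_0=0$ and $|g_l|=\rho\sqrt n\,\psi_0$, so $M_{2n}(\zeta^{(s)})\ge\rho\sqrt n\log n$.

Let $u^{(s)}$ put mass $2^{-s}\tau_R/m$ at each of the points $6L,12L,\dots,6mL$. These lie in $[1,R]$ when $R$ is large. The corresponding $m$ shifts of $(\zeta^{(s)}_k)_{1\le k\le2n}$ are independent and symmetric. Lévy's inequality $P(\|\sum Y_i\|\ge y)\ge\frac12P(\max\|Y_i\|\ge y)$ therefore gives
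$$P\Big(M_{2n}(u^{(s)}*\zeta^{(s)})\ge\frac{2^{-s}\rho\,\tau_R}{m}\sqrt n\log n\Big)\ge\frac{1-e^{-1/512}}2.$$
Since $\tau_R\log R$ is unbounded, we can choose $R=R_s$ so that the threshold exceeds $s\sqrt{2n}$. Thus (9) holds with $n_s=2n$.

Take the $\zeta^{(s)}$ independent. Their sum $\zeta$ has the continuous spectral density $f=\sum_sf_s\le1/3$, with $f(0)=0$. Let $\xi^0$ be an independent centered Gaussian sequence with spectral density $1-f$. It is mixing. It satisfies (2) with $Z=W$, because $\mathbb ES_n(\xi^0)^2\sim n$ and $\mathbb ES_n(\xi^0)^4\le3n^2$. Therefore $\xi=\xi^0+\zeta$ is orthonormal and mixing, and satisfies (2) with $Z=W$.

By Lemma 3(ii), tightness of $M_n/\sqrt n$ fails for some filter $\sum_s\sigma_su^{(s)}$. It must then fail for $\sum_{\sigma_s=1}u^{(s)}$ or for $\sum_{\sigma_s=-1}u^{(s)}$. Let $a$ be one of these two filters for which it fails. It satisfies
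$$T(k)\le\sum_{s:\,R_s>k}2^{-s}\tau_{R_s}\le\tau_k.$$
Finally, orthonormality gives
$$\|S_n(a*\xi)-AS_n(\xi)\|_2\le\sum_j|a_j|\sqrt{2\min\{|j|,n\}}=o(\sqrt n),$$
which proves the central limit theorem. □
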